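\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\CF}{\mathcal C_F}
\newcommand{\KP}{\mathcal K_\Psi}
\newcommand{\E}{\mathcal E}
\newcommand{\BB}{\mathfrak B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}

\begin{document}

\title{Interpolation in Semigroupoid Algebras with Operator Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A57 (Primary), 46L07, 47A48, 47L30, 46E22 (Secondary)}
\keywords{interpolation, transfer functions, semigroupoid, test functions, bidisk, weak expectation property}

\begin{abstract}
Dritschel, Marcantognini and McCullough proved realization and interpolation theorems for scalar functions on a semigroupoid, and suggested that these persist when the coefficients lie in a norm closed operator algebra. We determine the unital algebras for which this is so: they are the $C^*$-algebras with the weak expectation property. Over such algebras we prove both theorems for matrix valued test functions subject to a single condition, which is also necessary. The obstruction for all other algebras appears already in Pick interpolation on the bidisk and, for matrices over a $C^*$-algebra, at three fixed points. In particular, Agler's bidisk interpolation theorem holds within a von Neumann algebra exactly when that algebra is injective.
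\end{abstract}

\maketitle

\section{Introduction}

Agler's transfer function description of the Schur--Agler class \cite{Ag}, and the Pick theorem on the bidisk which goes with it \cite{AM,BT}, were carried by Dritschel, Marcantognini and McCullough \cite{DMM} to functions on a semigroupoid. Their setting includes both pointwise multiplication and convolution, and the norm is determined by a collection of test functions. The functions in \cite{DMM} are scalar valued and the test functions must satisfy three hypotheses. The authors expected their results to survive when the coefficients are taken from a norm closed subalgebra $\A$ of a $C^*$-algebra, and left this open.

Here we settle the question for unital $\A$. The theorems hold, for open unit balls and pointwise limits, precisely when $\A$ is a $C^*$-algebra with Lance's weak expectation property (WEP) \cite{La}. At the same time we replace the three hypotheses by one necessary condition.

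The theory has been extended in several directions since \cite{DMM}. For the pointwise product, test functions were studied further in \cite{DM}, and operator valued versions were obtained by Ball and Guerra Huam\'an \cite{BG}. Mittal and Paulsen \cite{MiP} treated matrix valued functions by factorizations and pointwise limits. Ball, Marx and Vinnikov \cite{BMV} proved a very general theorem for noncommutative functions. In these papers the coefficients range over all the operators between two Hilbert spaces. Muhly and Solel \cite{MS} do allow arbitrary von Neumann algebras, but in a setting governed by a single Pick matrix. As for the disk (Subsection~\ref{ss:disk}), no obstruction arises there.

On the operator algebra side, it is known that the WEP and injectivity can be detected by factorization and completion problems. See the work of Haagerup \cite{Ha}, Junge and Le Merdy \cite{JL} and Okayasu \cite{Ok} on decomposable maps on $\ell^\infty_n$, and also \cite{FKP,Ka}. Tensor versions for nonselfadjoint algebras are in \cite{BD}. The results on decomposable maps can be read as obstructions to realizing linear functions of three or more variables. We show that the WEP suffices in general, and that it is forced by the mere existence of interpolants in two variables. An earlier sign that three points of the bidisk are complicated is Solazzo's example of a three point quotient with infinite dimensional $C^*$-envelope \cite{So,McP}.

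The remainder of this section gives the definitions and main results. Section~2 collects facts about kernels and colligations. Section~3 studies the cone of Agler decompositions; the cone separation and lurking isometry arguments there descend from \cite{Ag}. Section~4 proves the realization and interpolation theorems, and Section~5 proves the converse. Section~6 treats closed unit balls and operator valued test functions. The examples in Section~7 show that the hypotheses are sharp.

\subsection{Semigroupoids}

A \emph{semigroupoid} is the set $G$ of arrows of a small category satisfying the following laws. As in \cite{DMM}, the identity arrows are called \emph{idempotents} and form the set $G_e$.
\begin{enumerate}
\item Each $x\in G$ has only finitely many factorizations $x=pq$.
\item If $p^2=p$ then $p\in G_e$, and if $pq\in G_e$ then $p,q\in G_e$.
\end{enumerate}
This is the definition in \cite{DMM} without the uniform bound on $\operatorname{card}\{b:cb=a\}$. When $G=G_e$ we have a \emph{Pick semigroupoid}, which is just a set.

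Write $y\le x$ if $x=pyq$ for some $p,q$, and let $\ell(x)$ be the finite number of such $y$. A set is \emph{lower} if with $x$ it contains all $y\le x$. Every finite set lies in a finite lower set.

If $px=x$, then $p$ has finitely many distinct powers. One of them equals its own square, so $p\in G_e$ by (2). It follows that in a factorization $x=p_1\cdots p_j$ the tails $p_i\cdots p_j$ with $p_i\notin G_e$ are distinct. Hence
\begin{equation}\label{eq:length}
\text{a factorization of $x$ has at most $\ell(x)$ factors outside $G_e$.}
\end{equation}

\subsection{The convolution product}

For functions on a lower set $F$ whose values can be multiplied, put
\[
(f\star g)(x)=\sum_{pq=x}f(p)g(q).
\]
The scalar functions form an algebra $P(F)$. Its unit $\delta$ is the indicator function of the idempotents, and we also write $\delta$ for $\delta I$. The indicator function of $\{x\}$ is $\chi_x$. For an operator valued function $g$, let $[g]$ denote the positive kernel
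\[
[g](x,y)=g(x)^*g(y).
\]

\subsection{Test functions and kernels}

Fix $n$ and a nonempty set $\Psi$ of functions $G\to M_n$. A positive kernel $k:G\times G\to M_m$ determines a Hilbert space $H^2(k)$ of $\C^m$-valued functions. For a lower set $F$, the space $H^2(k|_F)$ consists of their restrictions to $F$, with the quotient norm.

For $f:F\to B(H_1,H_2)$, let $\|f\|_{k,F}\in[0,\infty]$ be the least $c$ for which
\begin{equation}\label{eq:pick}
(x,y)\mapsto c^2k(x,y)\otimes I-\sum_{pq=x}\ \sum_{p'q'=y}k(q,q')\otimes f(p)f(p')^*
\end{equation}
is a positive kernel on $F$. This is the norm of $h\mapsto f\star h$ as a map from $H^2(k|_F)\otimes H_1$ to $H^2(k|_F)\otimes H_2$. Let $\KP$ consist of the kernels, of all sizes $m$, such that $\|\psi\|_{k,G}\le1$ for every $\psi\in\Psi$. Set
\[
\|f\|_F=\sup_{k\in\KP}\|f\|_{k,F},\qquad \|\varphi\|=\|\varphi\|_G .
\]
Then $\|\varphi\|$ is the supremum of $\|\varphi|_F\|_F$ over finite lower sets $F$.

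\begin{definition}
The collection $\Psi$ is \emph{nondegenerate} if for each $e\in G_e$ some $k\in\KP$ has $k(e,e)\ne0$. It is \emph{uniform} if $\sup_{\psi\in\Psi}\|\psi(e)\|<1$ for each $e\in G_e$.
\end{definition}

In \cite{DMM} it is assumed that $n=1$ and that
\begin{itemize}
\item[(T1)] the Toeplitz matrix of each $\psi$ on each finite lower set is a contraction;
\item[(T2)] $\Psi$ is uniform;
\item[(T3)] $\Psi$ generates $P(F)$ for each finite lower set $F$.
\end{itemize}
Condition (T1) says that the identity matrix is a kernel in $\KP$, so it implies nondegeneracy. Nondegeneracy merely asks that the Pick condition at an idempotent not be vacuous. We assume it in Sections 2--6.

\subsection{Colligations}

Let $\A\subset B(H)$ be a norm closed subalgebra containing $I$. A \emph{finite colligation over $\A$} consists of a direct sum $Z=\psi_1\oplus\dots\oplus\psi_s$ of members of $\Psi$, with repetitions allowed, and a matrix
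\[
U=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in M_{ns+1}(\A),\qquad\|U\|<1,
\]
where $D\in\A$. We identify $Z$ with $Z\otimes I$. The \emph{transfer function} is the $\A$-valued function
\begin{equation}\label{eq:transfer}
W=D\delta+CZ\star(\delta-AZ)^{-1}\star B\delta .
\end{equation}
The $\star$-inverse is given by its Neumann series, whose convergence is checked in Section~2.

Give $\Psi$ the topology of pointwise convergence, put $\BB=C_b(\Psi,M_n)$, and define $E:G\to\BB$ by $E(x)(\psi)=\psi(x)$. These functions are bounded by \eqref{eq:bound} below. A \emph{unitary colligation over} a von Neumann algebra $\mathcal M\subset B(H)$ consists of
\begin{itemize}
\item commuting unital $*$-representations $\rho$ of $\BB$ and $\sigma$ of $\mathcal M'$ on a Hilbert space $\E$, with $\sigma$ normal;
\item a unitary $U$ on $\E\oplus H$ which commutes with $\sigma(y)\oplus y$ for all $y\in\mathcal M'$.
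\end{itemize}
This is a coordinate free way of saying that $U$ and the operators $\rho(b)$ are possibly infinite matrices over $\mathcal M$. When $\Psi$ is uniform, the transfer function is \eqref{eq:transfer} with $Z=\rho\circ E$.

\subsection{The main results}

A unital $C^*$-algebra $\A\subset B(H)$ has the \emph{WEP} if there is a unital completely positive (ucp) map $B(H)\to\A^{**}$ which is the identity on $\A$. This does not depend on the faithful representation. Nuclear algebras and $B(H)$ have the WEP, the property passes to $M_m(\A)$, and for von Neumann algebras it is equivalent to injectivity; see \cite{BO}.

For a finite lower set $F$ and a unital $C^*$-algebra $\A$, let $M_F(\A)$ be the matrices over $\A$ indexed by $F$. The cone $\CF(\A)\subset M_F(\A)$ consists of all
\[
P+[g]-[Z\star g],
\]
where $P\ge0$, $Z=\psi_1\oplus\dots\oplus\psi_s$, and $g$ maps $F$ into the columns $\A^{ns}$.

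\begin{theorem}[Realization]\label{thm:real}
Let $\Psi$ be nondegenerate and let $\A$ be a unital $C^*$-algebra with the WEP. For $\varphi:G\to\A$ the following are equivalent:
\begin{itemize}
\item[(i)] $\|\varphi\|\le1$;
\item[(ii)] for each finite lower set $F$, the restriction of $[\delta]-[\varphi]$ lies in the norm closure of $\CF(\A)$;
\item[(iii)] $\varphi$ is the pointwise norm limit of a net of transfer functions of finite colligations over $\A$.
\end{itemize}
If $\Psi$ is uniform, these are also equivalent to:
\begin{itemize}
\item[(iv)] $\varphi$ is the transfer function of a unitary colligation over $\A''$;
\item[(v)] there are a unital $*$-representation $\rho:\BB\to B(\E)$ and a function $g:G\to B(H,\E)$ such that $g(x)^*\rho(\BB)g(y)\subset\A''$ for all $x,y$, and
\[
[\delta]-[\varphi]=[g]-[(\rho\circ E)\star g].
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Interpolation]\label{thm:int}
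Let $\Psi$ and $\A$ be as in Theorem~\ref{thm:real}, and let $F$ be a finite lower set. For $f:F\to\A$ the following are equivalent:
\begin{itemize}
\item[(i)] $f$ has an extension $\varphi:G\to\A$ with $\|\varphi\|<1$;
\item[(ii)] $\|f\|_F<1$;
\item[(iii)] $c^2[\delta]-[f]\in\CF(\A)$ for some $0\le c<1$;
\item[(iv)] $f$ is the restriction of the transfer function of a finite colligation over $\A$.
\end{itemize}
\end{theorem}

By \emph{the bidisk} we mean the Pick semigroupoid $\D^2$ with $\Psi=\{z_1,z_2\}$. There $\|\varphi\|$ is finite exactly when $\varphi$ is bounded and holomorphic, and it equals the supremum norm $\|\varphi\|_\infty$. One direction follows by using the Szeg\H{o} kernel, and the other from And\^o's theorem \cite{An}.

\begin{theorem}[Coefficients]\label{thm:coef}
Let $\A\subset B(H)$ be a norm closed subalgebra containing $I$, and fix $0<r<1$. The following are equivalent:
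\begin{itemize}
\item[(a)] $\A$ is a $C^*$-algebra with the WEP;
\item[(b)] in Theorem~\ref{thm:real}, (i) implies (iii) for all $G$ and nondegenerate $\Psi$;
\item[(c)] in Theorem~\ref{thm:int}, (ii) implies (i) for all $G$, nondegenerate $\Psi$ and $F$;
\item[(d)] in Theorem~\ref{thm:int}, (ii) implies (i) for all finite subsets of the bidisk;
\item[(e)] $\A$ is selfadjoint, and in Theorem~\ref{thm:int}, (ii) implies (i) for the single subset $\{(0,0),(r,0),(0,r)\}$ of the bidisk, with coefficients in $M_m(\A)$ for every $m$.
\end{itemize}
\end{theorem}

Two variables and three points are optimal; see Subsection~\ref{ss:disk}. We do not know whether $m=1$ suffices in (e).

The last theorem concerns closed balls and arbitrary lower sets. In it each test function may take its values in the operators on its own Hilbert space, of any dimension. The definitions of $\KP$ and of nondegeneracy are unchanged.

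\begin{theorem}\label{thm:inj}
Let $\A\subset B(H)$ be a norm closed subalgebra containing $I$. Then $\A$ is an injective $C^*$-algebra if and only if the following holds: for every $G$, every nondegenerate collection of operator valued test functions and every lower set $F$, each $f:F\to\A$ with $\|f\|_F\le1$ extends to some $\varphi:G\to\A$ with $\|\varphi\|\le1$.
\end{theorem}

\begin{remark}
For $\A=\C$, Lemma~\ref{lem:sep} shows that scalar kernels suffice to compute the norms. When also $n=1$, the formula $\Gamma(x,y)(b)=\langle\rho(b)g(x),g(y)\rangle$ turns Theorem~\ref{thm:real}(v) into the decomposition of \cite{DMM}. Thus the two main theorems of that paper are contained in Theorems~\ref{thm:real} and~\ref{thm:inj}. The bidisk and its finite subsets satisfy (T1)--(T3), so the necessity of the WEP is not caused by our weaker hypotheses.
\end{remark}

\section{Reproducing kernels}

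Throughout this section and the next, $F$ is a finite lower set.

\subsection{Invertible kernels}

\begin{lemma}\label{lem:k0}
There is a scalar kernel $k_0\in\KP$ whose restriction to $F$ is an invertible matrix.
\end{lemma}

\begin{proof}
Call $H^2(k)$ admissible if $k\in\KP$ is scalar. A finite sum of admissible spaces is admissible, as one sees by adding the kernels. If $\mathcal H$ is admissible and $g\in P(G)$, then $\mathcal H\star g$ with the quotient norm is admissible, because left and right multiplications commute.

If $k\in\KP$ and $\zeta$ is a vector, then $\langle k\zeta,\zeta\rangle\in\KP$. So for each $e\in F\cap G_e$ some admissible space contains a function $h_e$ with $h_e(e)=1$. The function $h=\sum_e h_e\star\chi_e$ lies in an admissible space $\mathcal H$ and equals $1$ on $F\cap G_e$. By \eqref{eq:length}, $\delta-h$ is nilpotent in $P(F)$, so $h$ is invertible there. Hence the admissible space $\sum_{x\in F}\mathcal H\star\chi_x$ restricts onto $h\star P(F)=P(F)$. Its kernel is the required $k_0$.
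\end{proof}

Applying $f:F\to B(H_1,H_2)$ to the vectors $\delta\otimes\xi\in H^2(k_0|_F)\otimes H_1$ gives
\begin{equation}\label{eq:bound}
\max_{x\in F}\|f(x)\|\le c_F\|f\|_F,
\end{equation}
where $c_F$ does not depend on $f$, $H_1$ or $H_2$.

Since \eqref{eq:pick} is linear in $k$, we may replace $k$ by $k+\eta k_0I$ and let $\eta\to0$. Thus \emph{kernels invertible on $F$ suffice to compute $\|f\|_F$}. For such a kernel, multiplication by $f$ is a finite matrix whose entries are fixed linear combinations of the values of $f$. Consequently $\|f\|_F$ is weak-$*$ lower semicontinuous in these values, and does not increase when $f$ is composed with a complete contraction. The same observation shows that $\|\rho\circ E\|_F\le1$ for every $*$-representation $\rho$ of $\BB$.

\begin{lemma}\label{lem:easy}
Let $f:F\to B(H_1,H_2)$, $g:F\to B(H_1,\E)$ and $Z:F\to B(\E)$, with $\|Z\|_F\le1$. If $c\ge0$ and $c^2[\delta]-[f]\ge[g]-[Z\star g]$, then $\|f\|_F\le c$.
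\end{lemma}

\begin{proof}
The inequality gives a contraction $U:\E\oplus H_1\to\E\oplus H_2$ with
\[
U\begin{pmatrix}(Z\star g)(x)\\c\delta(x)\end{pmatrix}=\begin{pmatrix}g(x)\\f(x)\end{pmatrix},\qquad x\in F .
\]
Let $k\in\KP$ be invertible on $F$, and let $h\in H^2(k|_F)\otimes H_1$. Multiplying on the right by $h$, we get
\[
\|g\star h\|^2+\|f\star h\|^2\le\|Z\star g\star h\|^2+c^2\|h\|^2\le\|g\star h\|^2+c^2\|h\|^2 .\qedhere
\]
\end{proof}

\subsection{Transfer functions}\label{ss:tf}

For a finite colligation $\|AZ\|_F\le\|A\|<1$. By \eqref{eq:bound}, the series in \eqref{eq:transfer} converges in norm at each point.

Now let $\Psi$ be uniform, $Z=\rho\circ E$ and $\|A\|\le1$. We repeat a count from \cite{DMM}. Fix $x$ and put $\ell=\ell(x)$. A factorization of $x$ into $j$ factors is determined by the positions and values of the factors outside $G_e$, so there are at most $(1+j\ell)^\ell$ of them. Choose $K\ge1$ bounding $\|E(y)\|$ for $y\le x$, and $0<\theta<1$ bounding $\|E(e)\|$ for idempotents $e\le x$. The value at $x$ of a $j$-fold product of factors $Z$ or $AZ$ has norm at most $(1+j\ell)^\ell K^\ell\theta^{j-\ell}$. So the series in \eqref{eq:transfer} converges at $x$, \emph{uniformly over all $\rho$ and all contractions $U$}.

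In either case $g=(\delta-AZ)^{-1}\star B\delta$ satisfies $g=AZ\star g+B\delta$ and $W=CZ\star g+D\delta$. Hence $[g]+[W]\le\|U\|^2([Z\star g]+[\delta])$, and so
\begin{equation}\label{eq:energy}
\|U\|^2[\delta]-[W]\ge[g]-[Z\star g],
\end{equation}
with equality if $U$ is unitary. Lemma~\ref{lem:easy} gives $\|W\|\le\|U\|$. The same holds when the input and output spaces differ.

\section{The cone $\CF$}

\subsection{Separation}

The idea of perturbing a separating functional by a small multiple of a fixed norm comes from \cite{DMM}, where the fixed norm is supplied by (T1).

\begin{lemma}\label{lem:sep}
Let $f:F\to M_m$, and suppose $\|f\|_{k,F}\le1$ for every $M_m$-valued $k\in\KP$. Then $[\delta]-[f]\in\overline{\CF(M_m)}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a Hermitian functional on $M_F(M_m)$ which is nonnegative on the cone. By the Hahn--Banach theorem it is enough to show that $\lambda([f])\le\lambda([\delta])$.

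Regard the values of $h:F\to\C^m$ as rows. Then $|h|^2=\lambda([h])$ defines a Hilbertian seminorm. Given $h_1,\dots,h_n$, let $g_i$ be the $M_m$-valued function with first row $h_i$ and all other rows zero. Positivity of $\lambda$ on $[g]-[\psi\star g]$ says that
\[
\sum_i\Big|\sum_j\psi_{ij}\star h_j\Big|^2\le\sum_j|h_j|^2 .
\]

Take $k_0$ from Lemma~\ref{lem:k0} and let $\eta>0$. Give $H^2(k_0)\otimes\C^m$ the equivalent norm $(|h_F|^2+\eta\|h\|^2)^{1/2}$, where $h_F$ is the restriction of $h$ to $F$. The test functions act contractively for this norm, so its reproducing kernel $k$ belongs to $\KP$. The space $H^2(k|_F)$ contains every $h:F\to\C^m$, with squared norm $|h|^2+\eta\|h\|_{k_0|_F}^2$.

Multiplication by $f$ carries the $m$-tuple of rows of $\delta I_m$ to the $m$-tuple of rows of $f$. Therefore $\lambda([f])\le\lambda([\delta])+O(\eta)$. Let $\eta\to0$.
\end{proof}

\subsection{Passing from $B(H)$ to $\A$}

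Without uniformity, the terms in an element of the cone are not bounded by its norm. We get around this by renormalizing. The argument is akin to the lifting property of $k$-maximal operator systems \cite{Ka2}.

\begin{proposition}\label{prop:wep}
Let $\A\subset B(H)$ have the WEP. If $M\in M_F(\A)$ is the weak-$*$ limit of a bounded net in $\CF(B(H))$, then $M\in\overline{\CF(\A)}$.
\end{proposition}

\begin{proof}
Put $V=M_F(\C)$ and $N=n|F|$, and let $\mathcal B$ denote $\C$, $\A$ or $B(H)$. List the entries of $g:F\to\mathcal B^n$ as a column $a\in\mathcal B^N$. For each $\psi$ there is a Hermitian $T_\psi\in M_N(V)$, independent of $\mathcal B$, such that
\[
[g]-[\psi\star g]=a^*T_\psi a:=\sum_{\alpha,\beta}T_\psi(\alpha,\beta)\otimes a_\alpha^*a_\beta .
\]
Adjoin $0$ to $\Psi$, which does not change the cone. Positive matrices are sums of terms $[g]$, so $\CF(\mathcal B)$ is now the set of finite sums of terms $a^*T_\psi a$.

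Consider the Hermitian functionals on $V$ which are nonnegative on $\CF(\C)$, and choose among them a basis $\lambda_1,\dots,\lambda_d$ for their span. Let $\lambda=(\lambda_1,\dots,\lambda_d):V\otimes\mathcal B\to\mathcal B^d$, where $\mathcal B^d$ has the maximum norm.

By the Hahn--Banach theorem, every Hermitian $v\in V$ with $\lambda(v)=0$ lies in $\overline{\CF(\C)}$. A Hermitian element of $V\otimes\A$ in the kernel of $\lambda$ is a sum of terms $v\otimes a^*a$ with such $v$, so it lies in $\overline{\CF(\A)}$. Also, $\lambda$ has a bounded right inverse which preserves adjoints. It is therefore enough to show that $\lambda(M)$ is in the closure of the convex set $\mathcal D=\lambda(\CF(\A))$.

The matrices $\lambda_l(T_\psi)\in M_N$ are positive. Let $R_\psi$ be the square root of their sum, and write $\lambda_l(T_\psi)=R_\psi S_{\psi,l}R_\psi$, where $0\le S_{\psi,l}\le1$ and $S_{\psi,l}$ is supported on the range of $R_\psi$. Put $S_\psi=(S_{\psi,l})_l$. With $b=R_\psi a$ we have
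\begin{equation}\label{eq:renorm}
\lambda(a^*T_\psi a)=b^*S_\psi b,\qquad b^*b=\sum_l\lambda_l(a^*T_\psi a).
\end{equation}
Conversely, $b^*S_\psi b\in\mathcal D$ for every $b\in\A^N$.

Fix $\epsilon>0$. The tuples $S_\psi$ form a bounded subset of $M_N^d$, so there is a finite set $\Psi_0\subset\Psi$ whose tuples are $\epsilon$-dense among them. Let $X=\sum_ja_j^*T_{\psi_j}a_j$ be a member of the given net. By \eqref{eq:renorm}, $\|\sum_jb_j^*b_j\|\le K$, where $K$ is independent of $X$ and $\epsilon$. Replace each $S_{\psi_j}$ by a nearby tuple from $\Psi_0$ and collect terms. This produces completely positive maps $\Theta_\psi:M_N\to B(H)$, for $\psi\in\Psi_0$, of norm at most $K$, such that
\[
\Big\|\lambda(X)-\sum_{\psi\in\Psi_0}\Theta_\psi(S_\psi)\Big\|\le K\epsilon .
\]
Take a weak-$*$ cluster point along the net and compose with a ucp map $B(H)\to\A^{**}$ which fixes $\A$. We obtain completely positive maps $\Theta_\psi:M_N\to\A^{**}$ satisfying the same inequality with $M$ in place of $X$.

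The Choi matrix of $\Theta_\psi$ is positive in $M_N(\A^{**})$. It is therefore a weak-$*$ limit of positive elements of $M_N(\A)$, each of which is a sum of matrices $(b_\alpha^*b_\beta)$ with $b\in\A^N$. So $\sum_\psi\Theta_\psi(S_\psi)$ lies in the weak-$*$ closure of $\mathcal D$ in $(\A^{**})^d$.

By the Hahn--Banach theorem, a point of a Banach space has the same distance to a convex subset as to the weak-$*$ closure of that subset in the bidual. Thus $\operatorname{dist}(\lambda(M),\mathcal D)\le K\epsilon$ for every $\epsilon>0$.
\end{proof}

\subsection{From the cone to a colligation}

\begin{proposition}\label{prop:lurk}
Let $\A$ be any unital $C^*$-algebra, and let $f:F\to\A$ satisfy $[\delta]-[f]\in\overline{\CF(\A)}$. Then for $0\le t<1$, the function $tf$ is the restriction of the transfer function of a finite colligation over $\A$.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the set of such restrictions. We first show that $f\in\overline{\mathcal R}$. Let $\chi(x)$ be the standard basis vector of $\C^F$ labelled by $x$, so that $[\chi]$ is the identity matrix. For $\epsilon>0$ there are $Z$ and $g$ with
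\[
[\delta]-[f]+\epsilon^2[\chi]\ge[g]-[Z\star g]+\tfrac12\epsilon^2[\chi].
\]
Let $X$ and $Y$ be the matrices over $\A$ whose columns labelled by $x$ are, respectively,
\[
\big((Z\star g)(x),\ \delta(x),\ \epsilon\chi(x)\big)^T\quad\text{and}\quad\big(g(x),\ f(x)\big)^T .
\]
Then $X^*X-Y^*Y\ge\epsilon^2/2$. Hence
\[
Y(X^*X)^{-1}X^*=\begin{pmatrix}A&B&B'\\C&D&D'\end{pmatrix}
\]
is a matrix over $\A$ of norm less than one which carries $X$ to $Y$. Solving for $g$ gives $f=W+\epsilon W'\star\chi$ on $F$, where $W$ and $W'$ are the transfer functions formed from $(A,B,C,D)$ and $(A,B',C,D')$. Since $\|W'\|\le1$, the bound \eqref{eq:bound} shows that $f-W=O(\epsilon)$ on $F$. So $f\in\overline{\mathcal R}$.

Next, $\mathcal R$ is convex. Given two colligations and $t_1+t_2=1$ with $t_i\ge0$, use $Z_1\oplus Z_2$ and $J^*(U_1\oplus U_2)J$, where $J$ is the isometry $(\xi_1,\xi_2,h)\mapsto(\xi_1,\sqrt{t_1}h,\xi_2,\sqrt{t_2}h)$. The transfer function is $t_1W_1+t_2W_2$.

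Let $\mathcal Q$ be the unital subalgebra of $P(F)$ generated by the entries of the test functions. Then $\mathcal R$ lies in the closed subspace $\mathcal Q\otimes\A$. For $\|a\|<1$ it contains $a\delta$, and it also contains $wa$ whenever
\[
w=(\psi_1)_{i_1j_1}\star\dots\star(\psi_s)_{i_sj_s}.
\]
To see this, let $\varepsilon_{l,i}$ be the $i$th basis vector in the $l$th block of $Z=\psi_1\oplus\dots\oplus\psi_s$. Choose $\theta<1$ close to $1$ and take
\[
A=\theta\sum_{l<s}\varepsilon_{l,j_l}\varepsilon_{l+1,i_{l+1}}^*,\qquad B=\theta\varepsilon_{s,j_s},\qquad C=\theta^{-s}a\,\varepsilon_{1,i_1}^*,\qquad D=0 .
\]
Finitely many such $w$, together with $\delta$, span $\mathcal Q$. So the convex set $\mathcal R$ is a neighborhood of $0$ in $\mathcal Q\otimes\A$, and therefore $t\overline{\mathcal R}\subset\mathcal R$.
\end{proof}

\section{Proofs of the realization and interpolation theorems}

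\subsection{Proof that (i), (ii) and (iii) of Theorem~\ref{thm:real} are equivalent}\label{ss:first}

Let $F$ be a finite lower set and let $f:F\to\A$ satisfy $\|f\|_F\le1$. For each finite rank projection $Q$ on $H$, Lemma~\ref{lem:sep} shows that $[\delta Q]-[QfQ]$ lies in $\overline{\CF(B(H))}$. These matrices are bounded and converge strongly to $[\delta]-[f]$. After small perturbations they lie in the cone itself, so Proposition~\ref{prop:wep} gives
\begin{equation}\label{eq:key}
[\delta]-[f]\in\overline{\CF(\A)} .
\end{equation}
Thus (i) implies (ii).

If (ii) holds, Proposition~\ref{prop:lurk} provides, for each $F$ and $t<1$, a transfer function equal to $t\varphi$ on $F$. These form the net required in (iii). Finally, (iii) implies (i), since transfer functions have norm at most one and the norm is lower semicontinuous.

\subsection{Proof that (iii) implies (iv)}

Assume that $\Psi$ is uniform and put $\mathcal M=\A''$. Each finite colligation in the net has the state space $\C^{ns}\otimes H$. This space carries the commuting representations
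\[
b\mapsto(b(\psi_1)\oplus\dots\oplus b(\psi_s))\otimes I,\qquad y\mapsto I\otimes y
\]
of $\BB$ and $\mathcal M'$. Take ultraproducts along an ultrafilter containing the tails of the net. We get a Hilbert space $\E$, commuting representations $\rho$ and $\sigma$, and a contraction on the direct sum of $\E$ and the ultrapower of $H$.

Let $U$ be the compression of this contraction to $\E\oplus H$. It commutes with each $\sigma(y)\oplus y$. Every term in its transfer function series is the weak limit of the corresponding terms for the net. By the uniform convergence established in Subsection~\ref{ss:tf}, its transfer function is $\varphi$.

The normal part of $\sigma$ acts on a subspace given by a central projection of $\sigma(\mathcal M')''$. This subspace reduces $A$ and $\rho$. It contains the range of $B$, because $\sigma(y)B=By$. Compressing to it leaves the transfer function unchanged, so we may assume that $\sigma$ is normal.

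It remains to make $U$ unitary. Put $\mathcal L=\E\oplus H$ and $\mathcal L_\pm=\ell^2\otimes\mathcal L$. The Sch\"affer unitary dilation of $U$ acts on $\mathcal L_+\oplus\mathcal L\oplus\mathcal L_-$ and is block upper triangular with middle entry $U$. Its entries lie in $C^*(I,U)$, so it commutes with the ampliated action of $\mathcal M'$.

Add $\mathcal L_\pm$ to the state space, letting $\BB$ act on the factor $\ell^2$ by a multiple of evaluation at one test function. The new $A$ is upper triangular with the old $A$ in the middle, the new $B$ has the form $(*,B,0)^T$, and the new $C$ has the form $(0,C,*)$. So the transfer function is still $\varphi$.

\subsection{Proof that (iv) implies (v) and (v) implies (i)}

Given (iv), take $g$ as in \eqref{eq:energy}, which is now an equality. We have $\sigma(y)g(x)=g(x)y$ for $y\in\mathcal M'$. Hence $g(x)^*\rho(b)g(x')$ commutes with $\mathcal M'$ for all $x,x'$ and $b$, and (v) follows. Lemma~\ref{lem:easy} shows that (v) implies (i). \qed

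\subsection{Proof of Theorem~\ref{thm:int}}

That (i) implies (ii) is immediate. If (ii) holds, choose $t$ with $\|f\|_F<t<1$. Applying \eqref{eq:key} and Proposition~\ref{prop:lurk} to $f/t$ gives (iv). By \eqref{eq:energy} and the bound $\|W\|\le\|U\|$, condition (iv) implies both (iii) and (i). Lemma~\ref{lem:easy} shows that (iii) implies (ii). \qed

\section{Proof of the coefficient theorem, Theorem~\ref{thm:coef}}

By Section~4, (a) implies (b), (c) and (e). Clearly (c) implies (d).

\subsection{Proof that (b) implies (d)}

Let $F\subset\D^2$ be finite, and let $f:F\to\A$ satisfy $\|f\|_F<t<1$. Regard $F$ as a Pick semigroupoid with test functions $z_1,z_2$. Its admissible kernels extend by zero to the bidisk, so the norm of $f/t$ on this semigroupoid is at most one. By (b), $f/t$ is a limit on $F$ of transfer functions over $\A$. These are defined on all of $\D^2$ and have norm less than one there. Multiply a good approximant by $t$ and remove the remaining small error with Lagrange polynomials.

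\subsection{Proof that (d) implies (a)}

The main step is a statement about Banach spaces. It uses the theorem of Motzkin and Taussky \cite{MT} that every pair of commuting complex matrices is a limit of simultaneously diagonalizable pairs.

\begin{proposition}\label{prop:banach}
Let $X$ be a closed subspace of a Banach space $Y$, and let $\kappa\ge1$. Suppose that whenever $F\subset\D^2$ is finite and $p$ is a $Y$-valued polynomial with $\|p\|_\infty<1$ and $p(F)\subset X$, there is a holomorphic $\varphi:\D^2\to X$ with $\varphi=p$ on $F$ and $\|\varphi\|_\infty\le\kappa$. Then there is a linear map $T:Y\to X^{**}$ of norm at most $\kappa$ which is the identity on $X$.
\end{proposition}

\begin{proof}
Fix a finite dimensional subspace $Y_0\subset Y$ and $0<\epsilon<1$. We construct a linear map $T_0:Y_0\to X$ which fixes $Y_0\cap X$ and has norm at most $(\kappa+\epsilon)/(1-\epsilon)$. A pointwise weak-$*$ cluster point of these maps, as $Y_0$ increases and $\epsilon\to0$, is then the required $T$.

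Choose finitely many points $u_j$ in the open unit ball of $Y_0$ which are $\epsilon/2$-dense in the closed ball. Choose distinct unimodular numbers $\zeta_j$, and put
\[
p(z)=\sum_j\Big(\frac{z_1+\bar\zeta_jz_2}{2}\Big)^mu_j .
\]
As $m\to\infty$ we have $p(1,\zeta_j)\to u_j$. At each point of the torus, all but one of the scalar coefficients are bounded by $\theta^m$, for a fixed $\theta<1$. So for a large $m$, which we fix, $\|p\|_\infty<1$ and the values of $p$ on the torus are $\epsilon$-dense in the unit ball of $Y_0$. These values span $Y_0$, and every linear map $T_0$ on $Y_0$ satisfies
\begin{equation}\label{eq:norming}
(1-\epsilon)\|T_0\|\le\|T_0\circ p\|_\infty .
\end{equation}

Take a basis $(y_j)$ of $Y_0$ whose first $d$ members form a basis of $Y_0\cap X$, and write $p=\sum_jp_jy_j$. The $p_j$ are homogeneous of degree $m$. Let $\mathcal I\subset\C[z_1,z_2]$ be the ideal spanned by the $p_j$ with $j>d$ and the monomials of degree greater than $m$. Put $R=\C[z_1,z_2]/\mathcal I$. Let $\xi\in R$ be the class of $1$, and let $S=(S_1,S_2)$ be the nilpotent operators of multiplication by the coordinates on $R$.

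Choose simultaneously diagonalizable pairs $S_{(\nu)}\to S$. Their joint spectra $F_\nu$ shrink to the origin. For a bounded holomorphic function $g=\sum g_\alpha z^\alpha:\D^2\to Y$ and large $\nu$, define elements of $R\otimes Y$ by
\[
\pi(g)=\sum_\alpha S^\alpha\xi\otimes g_\alpha,\qquad
\pi_\nu(g)=\sum_\alpha S_{(\nu)}^\alpha\xi\otimes g_\alpha=\sum_{w\in F_\nu}\xi_{\nu,w}\otimes g(w).
\]
Here the $\xi_{\nu,w}$ are the components of $\xi$ in the joint eigenspaces. Cauchy's formula on the torus $|z_1|=|z_2|=1/2$ shows that $\|\pi_\nu-\pi\|\to0$.

Fix scalar polynomials $b_i$ whose classes form a basis of $R$. For large $\nu$ the vectors $b_i(S_{(\nu)})\xi$ also form a basis, and they converge to the first one. This has two consequences. First, the $\xi_{\nu,w}$ span $R$; since there are at most $\dim R$ of them, they form a basis. Second, there are $y_{i,\nu}\to0$ in $Y$ such that
\[
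q_\nu=p+\sum_ib_iy_{i,\nu}\quad\text{satisfies}\quad\pi_\nu(q_\nu)=\pi(p).
\]

By the choice of $\mathcal I$ we have $\pi(p)\in R\otimes X$. Hence $q_\nu(F_\nu)\subset X$, and $\|q_\nu\|_\infty<1$ for large $\nu$. The hypothesis gives $X$-valued functions $\varphi_\nu$ with $\|\varphi_\nu\|_\infty\le\kappa$ and $\pi_\nu(\varphi_\nu)=\pi(p)$. Then $\pi(\varphi_\nu)\to\pi(p)$ in $R\otimes X$. Adding to one $\varphi_\nu$ a polynomial $\sum b_ix_i$ with small $x_i\in X$, we obtain an $X$-valued $\varphi$ with
\[
\pi(\varphi)=\pi(p),\qquad\|\varphi\|_\infty\le\kappa+\epsilon .
\]

Let $q$ be the homogeneous part of $\varphi$ of degree $m$. It is $X$-valued, and $\|q\|_\infty\le\kappa+\epsilon$. Moreover $q-p=\sum_{j>d}p_jy_j'$ for some $y_j'\in Y$. Define $T_0y_j=y_j$ for $j\le d$ and $T_0y_j=y_j+y_j'$ for $j>d$. Then $T_0\circ p=q$. Since the values of $p$ span $Y_0$, the map $T_0$ takes values in $X$, and \eqref{eq:norming} bounds its norm.
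\end{proof}

Assume (d). Proposition~\ref{prop:banach} applies with $X=\A$, $Y=B(H)$ and $\kappa=1$. It gives a unital contraction $T:B(H)\to\A^{**}\subset B(H)^{**}$ which fixes $\A$. A unital contraction between $C^*$-algebras is positive, and so preserves adjoints. Thus for $a\in\A$,
\[
a^*=T(a)^*=T(a^*)\in\A^{**}\cap B(H)=\A .
\]
So $\A$ is a $C^*$-algebra. The weak-$*$ continuous extension of $T$ is a contractive projection of $B(H)^{**}$ onto its $C^*$-subalgebra $\A^{**}$. By Tomiyama's theorem \cite[Theorem~1.5.10]{BO}, such a projection is completely positive. Hence $\A$ has the WEP.

\subsection{Proof that (e) implies (a)}

We need two lemmas. The first records that And\^o's construction \cite{An} can be carried out over a von Neumann algebra.

\begin{lemma}\label{lem:ando}
Let $T_1,T_2$ be commuting contractions in a von Neumann algebra $\mathcal N\subset B(\mathcal H)$. There is a ucp map $\theta:C(\mathbb T^2)\to\mathcal N$ with $\theta(z^\alpha)=T^\alpha$ for all $\alpha\in\mathbb N^2$.
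\end{lemma}

\begin{proof}
Put $\Delta_i=(1-T_i^*T_i)^{1/2}$, and define isometries on $\ell^2\otimes\mathcal H$ by
\[
R_i(h_0,h_1,\dots)=(T_ih_0,\Delta_ih_0,0,h_1,\dots).
\]
The columns $(\Delta_1T_2,\Delta_2)^T$ and $(\Delta_2T_1,\Delta_1)^T$ have the same modulus. So a partial isometry $J\in M_2(\mathcal N)$, with initial space the closed range of the first, carries the first to the second. Reordering coordinates in
\[
\begin{pmatrix}J&1-JJ^*\\1-J^*J&J^*\end{pmatrix}
\]
gives a unitary $J'\in M_4(\mathcal N)$ which carries $(\Delta_1T_2,0,\Delta_2,0)^T$ to $(\Delta_2T_1,0,\Delta_1,0)^T$.

Let $\hat J=1\oplus J'\oplus J'\oplus\cdots$. Then $R'=(\hat JR_1,R_2\hat J^*)$ is a pair of commuting isometries in $B(\ell^2)\mathbin{\bar\otimes}\mathcal N$ which dilates $(T_1,T_2)$. Extend it to a pair of commuting unitaries, and let $\theta$ be the compression of their functional calculus to the first copy of $\mathcal H$. For $\alpha,\beta\in\mathbb N^2$, the operator $\theta(\bar z^\alpha z^\beta)$ is the upper left entry of $(R'^\alpha)^*R'^\beta$, which belongs to $\mathcal N$.
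\end{proof}

\begin{lemma}\label{lem:four}
Let $u,v$ be operators on a Hilbert space $K$, with $u$ unitary, $v$ positive and invertible, and $\|v\|^2<1-r^2$. There are isometries $V_1,V_2,W_1,W_2:K\to K^3$, with entries in $C^*(u,v)$, such that:
\begin{enumerate}
\item $W_i^*V_j=r\delta_{ij}$;
\item the ranges of any three of them span $K^3$;
\item $V_1^*V_2=v$, and $u$ lies in the $C^*$-algebra generated by $v$ and $W_2^*W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=(1-v^2)^{1/2}$ and $\gamma=(1-r^2-v^2)^{1/2}$. The columns
\[
V_2=\begin{pmatrix}v\\r\\\gamma\end{pmatrix},\qquad
N_1=\begin{pmatrix}\beta\\-rv\beta^{-1}\\-\gamma v\beta^{-1}\end{pmatrix},\qquad
N_2=\begin{pmatrix}0\\\gamma\beta^{-1}\\-r\beta^{-1}\end{pmatrix}
\]
form a unitary matrix. Define $V_1=(1,0,0)^T$, $W_2=(0,1,0)^T$ and
\[
W_1=N_1r\beta^{-1}+N_2u\gamma\beta^{-1}
=\begin{pmatrix}r\\-r^2v\beta^{-2}+\gamma\beta^{-1}u\gamma\beta^{-1}\\-r\beta^{-1}(v+u)\gamma\beta^{-1}\end{pmatrix}.
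\]
Since $r^2+\gamma^2=\beta^2$, the operator $W_1$ is an isometry. Statements (1) and (3) can be read off.

The last entries of $V_2$ and $W_1$ are invertible. This proves (2) for the two triples which contain both $V_1$ and $W_2$. For the two which contain both $V_2$ and $W_1$, use
\[
V_1=V_2v+N_1\beta,\qquad W_2+W_1v=V_2r+N_2(1+uv)\gamma\beta^{-1}.
\]
These show that the span contains the range of one $N_i$, and the definition of $W_1$ then supplies the other.
\end{proof}

Assume (e). This condition does not depend on the faithful representation, so we take $\A\subset B(H)$ in its universal representation, with $\A''=\A^{**}$. Fix selfadjoint $y_1,\dots,y_N\in\A'$. It suffices to find a ucp map $B(H)\to B(H)$ which fixes $\A$ and whose range commutes with each $y_j$. Indeed, a cluster point of such maps takes values in $\A''$. The extension argument which follows goes back to Lance \cite{La} and Pisier \cite{Pi}. The reduction to two generators is a standard device, used also in \cite{Ok}.

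On $K=H^N$, let $v$ be diagonal with distinct scalar entries in $(0,\sqrt{1-r^2})$. Let $y\in M_N(\A')$ have diagonal entries $y_1,\dots,y_N$ and all other entries $1$. Put $u=e^{i\epsilon y}$, where $\epsilon>0$ and $\epsilon\|y\|<\pi$. Lemma~\ref{lem:four} gives contractions
\[
T_i=V_iW_i^*\in M_{3N}(\A'),\qquad T_iT_j=r\delta_{ij}T_i .
\]
Let $\sigma$ be the ampliation of $\A$ to $K^3$.

Let $F$ be the three point set in (e). Let $S_i$, acting on a Hilbert space $\mathcal L$, be the direct sum of the operators of multiplication by $z_i$ on $H^2(k|_F)$, over all $k\in\KP$ invertible on $F$. These are contractions with $S_iS_j=r\delta_{ij}S_i$. Every $f:F\to M_m(\A)$ is uniquely of the form $a_0+a_1z_1+a_2z_2$, and
\[
\|f\|_F=\|1\otimes a_0+S_1\otimes a_1+S_2\otimes a_2\| .
\]

Suppose $\|f\|_F<1$. By (e), $f$ has a holomorphic $M_m(\A)$-valued extension $\varphi=\sum\varphi_\alpha z^\alpha$ with $\|\varphi\|_\infty<1$. The map $\theta$ of Lemma~\ref{lem:ando}, with $\mathcal N=\sigma(\A)'$, commutes with $\sigma$. So their product is a ucp map on $C(\mathbb T^2)\otimes_{\max}\A=C(\mathbb T^2,\A)$; see \cite[Chapter~12]{Pa}. Applying it entrywise to $\varphi(tz)$ shows that $\sum t^{|\alpha|}T^\alpha\sigma(\varphi_\alpha)$ is a contraction for $t<1$. By the relations satisfied by the $T_i$, this sum tends to $\sigma(a_0)+T_1\sigma(a_1)+T_2\sigma(a_2)$ as $t\to1$. Hence the unital map
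\[
1\otimes a_0+S_1\otimes a_1+S_2\otimes a_2\mapsto\sigma(a_0)+T_1\sigma(a_1)+T_2\sigma(a_2)
\]
is completely contractive. By the theorems of Arveson and Stinespring, it extends to a ucp map $\Theta:B(\mathcal L\otimes H)\to B(K^3)$ which is the compression of a $*$-representation $\tau$.

We claim that $K^3$ reduces $\tilde T_i=\tau(S_i\otimes1)$. The compression $T_i$ of the contraction $\tilde T_i$ is isometric on the range of $W_i$, and $T_i^*$ is isometric on the range of $V_i$. Therefore $\tilde T_iW_i=V_i$ and $\tilde T_i^*V_i=W_i$. It follows that
\[
\tilde T_iV_j=\tilde T_i\tilde T_jW_j=r\delta_{ij}V_i,\qquad
\tilde T_i^*W_j=\tilde T_i^*\tilde T_j^*V_j=r\delta_{ij}W_i .
\]
So $\tilde T_i$ maps the ranges of $W_i,V_1,V_2$ into $K^3$, and $\tilde T_i^*$ does the same for $V_i,W_1,W_2$. The claim follows from Lemma~\ref{lem:four}(2).

Consequently $\Theta(1\otimes x)$ commutes with $T_i$ and $T_i^*$ for every $x\in B(H)$. In particular it commutes with $V_1V_1^*=T_1T_1^*$. Thus $\Phi(x)=V_1^*\Theta(1\otimes x)V_1$ commutes with
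\[
V_1^*T_2T_2^*V_1=v^2\quad\text{and}\quad V_1^*T_2T_1^*V_1=vW_2^*W_1,
\]
and with their adjoints. By Lemma~\ref{lem:four}(3) it commutes with $v$ and $u$, and hence with $y$.

Commuting with $v$ makes $\Phi(x)$ diagonal. Commuting with $y$ then forces the diagonal entries to be equal and to commute with every $y_j$. The common diagonal entry is a ucp function of $x$, and it equals $x$ when $x\in\A$. This is the map we needed. \qed

\section{Proof of Theorem~\ref{thm:inj}}

Replace each test function by all of its finite dimensional compressions. This does not change $\KP$. Lemmas~\ref{lem:k0}, \ref{lem:easy} and \ref{lem:sep} and Proposition~\ref{prop:lurk} never use that the test functions have a common size, so they still apply.

Suppose that $\A$ is injective and $\|f\|_F\le1$. For each finite lower set $F'\subset F$, finite rank projection $Q$ and $t<1$, there is then a transfer function with values in $QB(H)Q$ which equals $tQfQ$ on $F'$. These functions are pointwise bounded by \eqref{eq:bound}. A pointwise weak-$*$ cluster point is a $B(H)$-valued extension of $f$ of norm at most one. Compose it with a ucp projection onto $\A$.

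For the converse, let $G$ be the open unit ball of $B(H)$, regarded as a Pick semigroupoid, with the single test function $\psi(x)=x$. The identity kernel shows that this is nondegenerate. Let $F=G\cap\A$, and let $\varphi:G\to\A$ be an extension of $\psi|_F$ with $\|\varphi\|\le1$.

By the preceding paragraph, applied with $G$ in place of $F$, the function $\varphi$ is a pointwise weak-$*$ limit of transfer functions. These are holomorphic in $x$ and bounded by one. By Montel's theorem, $\varphi$ is holomorphic on the ball of each finite dimensional subspace. So $Tx=\frac{d}{dt}\varphi(tx)|_{t=0}$ defines a linear map $B(H)\to\A$. It fixes $\A$, and it is contractive by Cauchy's estimate. As in Section~5, $\A$ is selfadjoint and $T$ is completely positive. Hence $\A$ is injective. \qed

\section{Examples}

\subsection{Nondegeneracy}

This hypothesis is necessary for Theorem~\ref{thm:int}. If it fails at $e$, then $\|f\|_{\{e\}}=0$ for every $f$. If all test functions are contractive at $e$, the value $f(e)=2$ then satisfies (ii) but not (iv). If some test function is not contractive at $e$, then some of the transfer functions are not even defined.

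In most situations the hypothesis comes for free.

\begin{proposition}\label{prop:count}
Suppose that $\Psi$ is uniform and pointwise bounded, and that $Ge=\{x:xe=x\}$ is countable for each $e\in G_e$. Then $\Psi$ is nondegenerate.
\end{proposition}

\begin{proof}
Each element has finitely many right factors, so we can list $Ge$ as $x_0=e,x_1,\dots$ in such a way that $x_i=px_j$ implies $j\le i$. On functions supported in $Ge$, multiplication by $\psi$ has a lower triangular block matrix $(t_{ij})$. Its diagonal entries are values of $\psi$ at idempotents. So there are bounds $\|t_{ii}\|\le\theta_i<1$ and $\|t_{ij}\|\le K_{ij}$ which do not depend on $\psi$. Choose $\omega_i>0$ recursively so that
\[
K_{ij}\,\omega_j/\omega_i\le2^{-i}\min\{1-\theta_i,1-\theta_j\},\qquad j<i .
\]
All row and column sums of $(\|t_{ij}\|\omega_j/\omega_i)$ are at most one. By Schur's test, the diagonal kernel with $k(x_i,x_i)=\omega_i^2$, extended by zero, belongs to $\KP$.
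\end{proof}

For instance, mixed Pick and Carath\'eodory--Fej\'er interpolation is modelled in \cite{DMM} on $\D\times\mathbb N$, with the test function whose only nonzero values are $z(w,0)=w$ and $z(w,1)=1$. Its Toeplitz matrix on $\{(w,0),(w,1)\}$ has norm greater than one when $w\ne0$, so (T1) fails. Proposition~\ref{prop:count} covers this example.

Countability cannot be omitted. Let $G$ be the free monoid on an uncountable alphabet, and let $\Psi$ consist of the finite sums $\sum\pm\chi_a$ over distinct letters. This collection is pointwise bounded and satisfies (T2) and (T3). If $k\in\KP$ and $0\ne h\in H^2(k)$, averaging over the signs gives $\sum_a\|\chi_a\star h\|^2\le\|h\|^2$. This is impossible, because each of the uncountably many terms is positive. So every kernel in $\KP$ is zero.

\subsection{Uniformity}

Conditions (iv) and (v) of Theorem~\ref{thm:real} do need more than nondegeneracy. On the Pick semigroupoid $\{a,b\}$, let $\Psi$ consist of the functions $(0,t)$ with $0<t<1$. The kernels in $\KP$ are diagonal, so $\varphi=(1,-1)$ has norm one. In (v), the $(a,a)$ entry would force $g(a)=0$, and the $(a,b)$ entry would then read $2=0$.

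\subsection{The disk, and two points}\label{ss:disk}

On the disk, with $\Psi=\{z\}$, Theorem~\ref{thm:int} holds over every unital $C^*$-algebra $\A$. Suppose $f:F\to\A$ and $\|f\|_F<1$. The theorem for $B(H)$ gives $0<c<1$ with $c^2[\delta]-[f]\in\CF(B(H))$. Hence the matrix
\[
\Big(\frac{c^2-f(x)^*f(y)}{1-\bar xy}\Big)_{x,y\in F}
\]
is positive. Its entries lie in $\A$, so it equals $[g]$ for some $g:F\to\A^{|F|}$. Thus $c^2[\delta]-[f]\in\CF(\A)$, and Proposition~\ref{prop:lurk} applies.

Any two points of $\D^2$ lie on an analytic disk which is a holomorphic retract. Given two point data in $\A$ with $\|f\|_F<1$, restrict a $B(H)$-valued solution to that disk, solve the resulting problem over $\A$, and compose with the retraction. So neither the number of variables nor the number of points in Theorem~\ref{thm:coef}(e) can be reduced.

\subsection{Strict inequalities}

In Theorem~\ref{thm:int} the open ball cannot be replaced by the closed ball, even for nuclear $\A$. Let $\A$ be the algebra of convergent sequences in $M_2$, and take $G=\mathbb N$, $\Psi=\{\chi_1\}$ and $F=\{0,1\}$. This is the Carath\'eodory--Fej\'er problem with two coefficients. For $0<s_j\uparrow1$, put
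\[
a_j=\begin{pmatrix}0&0\\0&s_j\end{pmatrix},\qquad
u_j=\begin{pmatrix}0&1\\(-1)^j&0\end{pmatrix},\qquad d_j=(1-a_j^2)^{1/2}.
\]
The sequences $f(0)=(a_j)$ and $f(1)=(d_ju_jd_j)$ belong to $\A$. Since $u_j$ is unitary, Schur's algorithm shows that the $j$th problem has exactly one contractive solution, namely
\[
a_j+zd_ju_j(1+za_ju_j)^{-1}d_j .
\]
So $\|f\|_F\le1$. The coefficient of $z^2$ has upper left entry $-(-1)^js_j$, which does not converge. Hence no contractive solution has coefficients in $\A$.

\subsection{Free group factors}

The failure of interpolation need not be a matter of a constant. Let $\mathcal M\subset B(H)$ be the von Neumann algebra of the free group on two generators. Haagerup and Pisier \cite{HP} proved that there is no bounded linear projection of $B(H)$ onto $\mathcal M$. A map $T$ as in Proposition~\ref{prop:banach}, followed by the canonical map $\mathcal M^{**}\to\mathcal M$, would be such a projection.

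Therefore, for every $\kappa$ there is a finite Pick problem on the bidisk with data in $\mathcal M$ which has a $B(H)$-valued polynomial solution of norm less than one, while every $\mathcal M$-valued holomorphic solution has norm greater than $\kappa$.

\begin{thebibliography}{99}

\bibitem{Ag} J.~Agler, On the representation of certain holomorphic functions defined on a polydisc, \emph{Oper. Theory Adv. Appl.} 48 (1990), 47--66.

\bibitem{AM} J.~Agler and J.~E. McCarthy, Nevanlinna--Pick interpolation on the bidisk, \emph{J. Reine Angew. Math.} 506 (1999), 191--204.

\bibitem{An} T.~And\^o, On a pair of commutative contractions, \emph{Acta Sci. Math. (Szeged)} 24 (1963), 88--90.

\bibitem{BG} J.~A. Ball and M.~D. Guerra Huam\'an, Test functions, Schur--Agler classes and transfer-function realizations: the matrix-valued setting, arXiv:1109.3795.

\bibitem{BMV} J.~A. Ball, G.~Marx and V.~Vinnikov, Interpolation and transfer-function realization for the noncommutative Schur--Agler class, arXiv:1602.00762.

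\bibitem{BT} J.~A. Ball and T.~T. Trent, Unitary colligations, reproducing kernel Hilbert spaces, and Nevanlinna--Pick interpolation in several variables, \emph{J. Funct. Anal.} 157 (1998), 1--61.

\bibitem{BD} D.~P. Blecher and B.~L. Duncan, Nuclearity-related properties for nonselfadjoint algebras, arXiv:0804.0028.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

\bibitem{DMM} M.~A. Dritschel, S.~Marcantognini and S.~McCullough, Interpolation in semigroupoid algebras, \emph{J. Reine Angew. Math.} 606 (2007), 1--40; arXiv:math/0507083.

\bibitem{DM} M.~A. Dritschel and S.~McCullough, Test functions, kernels, realizations and interpolation, arXiv:math/0612608.

\bibitem{FKP} D.~Farenick, A.~S. Kavruk and V.~I. Paulsen, $C^*$-algebras with the weak expectation property and a multivariable analogue of Ando's theorem on the numerical radius, arXiv:1107.0418.

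\bibitem{Ha} U.~Haagerup, Injectivity and decomposition of completely bounded maps, Lecture Notes in Math. 1132, Springer, 1985, 170--222.

\bibitem{HP} U.~Haagerup and G.~Pisier, Bounded linear operators between $C^*$-algebras, \emph{Duke Math. J.} 71 (1993), 889--925.

\bibitem{JL} M.~Junge and C.~Le Merdy, Factorization through matrix spaces for finite rank operators between $C^*$-algebras, \emph{Duke Math. J.} 100 (1999), 299--319.

\bibitem{Ka} A.~S. Kavruk, The weak expectation property and Riesz interpolation, arXiv:1201.5414.

\bibitem{Ka2} A.~S. Kavruk, Nuclearity related properties in operator systems, \emph{J. Operator Theory} 71 (2014), 95--156.

\bibitem{La} E.~C. Lance, On nuclear $C^*$-algebras, \emph{J. Funct. Anal.} 12 (1973), 157--176.

\bibitem{McP} S.~McCullough and V.~I. Paulsen, $C^*$-envelopes and interpolation theory, \emph{Indiana Univ. Math. J.} 51 (2002), 479--505.

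\bibitem{MiP} M.~Mittal and V.~I. Paulsen, Operator algebras of functions, arXiv:0907.5184.

\bibitem{MT} T.~S. Motzkin and O.~Taussky, Pairs of matrices with property L. II, \emph{Trans. Amer. Math. Soc.} 80 (1955), 387--401.

\bibitem{MS} P.~S. Muhly and B.~Solel, Hardy algebras, $W^*$-correspondences and interpolation theory, \emph{Math. Ann.} 330 (2004), 353--415.

\bibitem{Ok} R.~Okayasu, A solution to Haagerup's problem on decomposable maps, arXiv:2610.41746.

\bibitem{Pa} V.~I. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge Univ. Press, 2002.

\bibitem{Pi} G.~Pisier, A simple proof of a theorem of Kirchberg and related results on $C^*$-norms, \emph{J. Operator Theory} 35 (1996), 317--335.

\bibitem{So} J.~P. Solazzo, \emph{Interpolation and Computability}, Ph.D. thesis, University of Houston, 2000.

\end{thebibliography}

\end{document}
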